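\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\di}{\mathrm{div}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\rdeg}{rdeg}
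\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multiplicative dependence at algebraic points]
{Multiplicative dependence modulo approximate finitely generated groups at algebraic points of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebraic numbers $\alpha$ at which given rational functions over a number field $K$ become multiplicatively dependent modulo a finitely generated group $\Gamma$. We show that either the reduced degree of the relation divides $D=[K(\alpha):K]$, or the height of $\alpha$ is $O(\log 2D)$, with an effective constant. This determines exactly the degrees in which there are always only finitely many dependent points modulo approximate division groups. Theorems of B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha, and of Sha, correspond to $D=1$. We extend the criterion to all curves, and we also treat primitive relations over the infinite extension $K^{\ab}(\Gamma^{\di})$.
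\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Non-zero numbers $x_1,\ldots,x_n$ are called \emph{multiplicatively dependent modulo} a set $G$ when $G$ contains a product $x_1^{k_1}\cdots x_n^{k_n}$ with $(k_1,\ldots,k_n)\in\Z^n\smallsetminus\{0\}$. We are interested in the case $x_i=f_i(\alpha)$, where the $f_i$ are rational functions over a number field $K$ which are multiplicatively independent modulo constants.

For $G=\{1\}$, Bombieri, Masser and Zannier \cite{BMZ} proved that the dependent points $\alpha$ have bounded height. In particular, there are finitely many of each degree. Both statements can fail once $G$ contains an infinite finitely generated group $\Gamma$, as the solutions of $f_1(\alpha)\in\Gamma$ show.

B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha \cite[Theorem~1.1]{BBGMOS} took for $G$ the approximate division group $\Gamma^{\di}_\varepsilon$ defined below. They proved that there are finitely many dependent $\alpha\in K$ if the $f_i$ are pairwise coprime polynomials with at least two distinct roots each. Recently Sha \cite[Theorem~1.1]{Sha} reached the same conclusion for all rational functions which do not multiplicatively generate a power of a linear fractional function. Both results concern only points of the fixed field $K$, and they give no height bound.

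Here we let $\alpha$ range over all algebraic numbers. We show that bounded height survives, up to a logarithm of the degree, unless the degree of $\alpha$ satisfies an explicit divisibility condition.

\subsection{Notations}

We keep the following notation.
\begin{itemize}
\item $K$ is a number field, $\Kb$ an algebraic closure, and $K^{\ab}$ its maximal abelian extension.
\item $\h$ is the absolute logarithmic Weil height.
\item $\Gamma\subseteq K^*$ is a finitely generated group, and $\Gamma^{\di}$ consists of the elements of $\Kb^*$ having a positive power in $\Gamma$.
\item $\Gamma^{\di}_\varepsilon=\{\gamma\beta:\gamma\in\Gamma^{\di},\ \beta\in\Kb^*,\ \h(\beta)\le\varepsilon\}$ for $\varepsilon\ge0$.
\item $\h_\Gamma(x)=\inf\{\h(x/\gamma):\gamma\in\Gamma^{\di}\}$ for $x\in\Kb^*$.
\item $f_1,\ldots,f_n\in K(X)$ are multiplicatively independent modulo constants. The point $\alpha$ is never one of their zeros or poles.
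\item $\ff^{\kk}=f_1^{k_1}\cdots f_n^{k_n}$ for $\kk\in\Z^n$, and $\|\cdot\|$ is the maximum norm.
\end{itemize}

A non-constant $F\in K(X)$ can be written as
\begin{equation}\label{eq:red}
F=a\,g^e,\qquad a\in K^*,\quad g\in K(X),\quad e\ge1\text{ maximal}.
\end{equation}
Here $g$ is unique up to a factor in $K^*$. We call $\rdeg F=\deg g$ the \emph{reduced degree} of $F$. Up to proportionality, only finitely many $\kk\neq0$ have $\rdeg\ff^{\kk}$ below a given bound, and they can be listed from the divisors of the $f_i$.

\subsection{Main results}

Our first result puts no restriction on the degree of the point or on the exponents.

\begin{theorem}\label{thm:log}
There is an effectively computable constant $C=C(K,\Gamma,\ff)$ with the following property. Let $\alpha\in\Kb$ have degree $D$ over $K$, and suppose that $\ff^{\kk}(\alpha)\in\Gamma^{\di}$ with $\kk\ne0$. Then
$$
\rdeg\ff^{\kk}\ \text{ divides }\ D,\qquad\text{or}\qquad \h(\alpha)\le C\log(2D).
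$$
\end{theorem}

In bounded degree it follows that all but finitely many dependent points lie in irreducible fibres of finitely many functions.

\begin{theorem}\label{thm:fibre}
Let $D\ge1$ and $\varepsilon\ge0$. There is an effectively computable constant $C=C(K,\Gamma,\ff,D,\varepsilon)$ with the following property. Suppose that $[K(\alpha):K]\le D$, $\h(\alpha)>C$ and $\ff^{\kk}(\alpha)\in\Gamma^{\di}_\varepsilon$ with $\kk\neq0$. Write $\ff^{\kk}=a\,g^e$ as in \eqref{eq:red}. Then
$$
[K(\alpha):K(g(\alpha))]=\deg g.
$$
\end{theorem}

For one fixed function, the irreducibility of the fibres above $\Gamma$ was studied by D\`ebes \cite{Debes} (for cyclic $\Gamma$) and by Siksek and Stoll \cite{SS}, by means of Siegel's theorem. Theorems~\ref{thm:log} and~\ref{thm:fibre} are effective, and they cover the infinitely many functions $\ff^{\kk}$ at once.

Next we determine the degrees in which finiteness holds.

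\begin{theorem}\label{thm:crit}
For each $D\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] None of the integers $\rdeg\ff^{\kk}$, $\kk\ne0$, divides $D$.
\item[(b)] For every $\Gamma$ and every $\varepsilon\ge0$, only finitely many $\alpha$ of degree $D$ over $K$ make $f_1(\alpha),\ldots,f_n(\alpha)$ multiplicatively dependent modulo $\Gamma^{\di}_\varepsilon$.
\item[(c)] For every $\Gamma$ there is $c>0$ such that
$$
\h_\Gamma\bigl(\ff^{\kk}(\alpha)\bigr)\ge c\,\|\kk\|\,\h(\alpha)
$$
for all $\kk\in\Z^n$ and all $\alpha$ of degree $D$ over $K$ with $\h(\alpha)\ge1/c$.
\end{enumerate}
When they hold, $c$ is effectively computable, and the points in \textup{(b)} have height at most $\max\{1,\varepsilon\}/c$.
\end{theorem}

For $D=1$, condition (a) is the hypothesis of \cite[Theorem~1.1]{Sha} and (b) is its conclusion. The bound in (c) has the right order of magnitude, since $\h(\ff^{\kk}(\alpha))\ll\|\kk\|(\h(\alpha)+1)$.

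Suppose that the $f_i$ are pairwise coprime polynomials and $k_i\ne0$. Then the roots of $f_i$ are all zeros, or all poles, of $\ff^{\kk}$, so $\rdeg\ff^{\kk}$ is at least their number. This gives the following statement, whose case $D=1$ contains \cite[Theorem~1.1]{BBGMOS}.

\begin{corollary}
Let $f_1,\ldots,f_n\in K[X]$ be pairwise coprime, each with at least $D+1$ distinct roots. If $[K(\alpha):K]\le D$ and $f_1(\alpha),\ldots,f_n(\alpha)$ are multiplicatively dependent modulo $\Gamma^{\di}_\varepsilon$, then $\h(\alpha)\le C(1+\varepsilon)$, where $C=C(K,\Gamma,\ff,D)$ is effectively computable.
\end{corollary}

A polynomial of degree $D$ shows that $D+1$ cannot be lowered.

At the price of effectivity, the projective line can be replaced by any curve.

\begin{theorem}\label{thm:curve}
Let $\cX$ be a smooth, projective, geometrically irreducible curve over $K$. Theorems~\ref{thm:fibre} and~\ref{thm:crit} remain true, with ineffective constants, for functions $f_1,\ldots,f_n\in K(\cX)$ which are multiplicatively independent modulo constants and for points $\alpha\in\cX(\Kb)$. Here \eqref{eq:red} is read in $K(\cX)$, and $\h(\alpha)$ is a Weil height attached to a point of $\cX(\Kb)$.
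\end{theorem}

We turn to infinite extensions. In \cite[Problem~1.7]{BBGMOS} it is asked when only finitely many $\alpha\in K(\Gamma^{\di})$ are dependent modulo $\Gamma^{\di}$. For $\Gamma=\{1\}$ it suffices that all reduced degrees exceed~$1$, by \cite[Theorem~4.2]{OSSZ2}. This does not suffice in general: the roots of $X(X+1)=2^j$ lie in cyclotomic fields for every $j$.

Put $\Omega=\bigcup_{e\ge1}\Kb(t^{1/e})$. We say that a non-constant $F\in K(X)$ is \emph{of abelian type} if the equation $F(X)=t$ has abelian Galois group over $\Omega$. For primitive relations, a notion introduced in \cite{OSSZ1}, this is the only obstruction.

\begin{theorem}\label{thm:kummer}
For all but finitely many $\alpha\in K^{\ab}(\Gamma^{\di})$ the following holds: if $\ff^{\kk}(\alpha)\in\Gamma$ and $\gcd(k_1,\ldots,k_n)=1$, then $\ff^{\kk}$ is of abelian type.

Conversely, if $\ff^{\kk}$ is of abelian type and $\Gamma$ is infinite, then, after a finite extension of $K$, infinitely many $\alpha\in K^{\ab}$ satisfy $\ff^{\kk}(\alpha)\in\Gamma$.
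\end{theorem}

By enlarging $K$ and $\Gamma$ one can allow $\gcd(k_1,\ldots,k_n)$ to be bounded. We have not been able to treat an unbounded greatest common divisor, so we do not solve \cite[Problem~1.7]{BBGMOS} in full. We also leave open the following question.

\begin{problem}
Can $C\log(2D)$ in Theorem~\ref{thm:log} be replaced by a constant?
\end{problem}

The main step is Proposition~\ref{prop:key}. As in the work of Bilu \cite{Bilu} and Levin \cite{Levin}, we apply linear forms in logarithms to units which are close to~$1$. Our units are built from norms to $K$, and this is why $D$ enters only through its logarithm. For points of large height all the linear forms vanish, and a positivity argument then determines exactly how the conjugates of $\alpha$ are distributed among the zeros and poles of $\ff^{\kk}$.

\section{Preliminaries}

\subsection{On heights and finitely generated groups}

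For each place $v$ of $K$ we fix an absolute value $|\cdot|_v$ on $\Kb$ which lies above $v$ and extends a standard absolute value of $\Q$. Put $\omega_v=[K_v:\Q_v]/[K:\Q]$. If $x\neq0$ lies in an extension of $K$ of degree $D$, and $x_1,\ldots,x_D$ are its images under the $K$-embeddings, then
\begin{equation}\label{eq:height}
2D\,\h(x)=\sum_v\omega_v\sum_{s=1}^D\bigl|\log|x_s|_v\bigr|.
\end{equation}
We have $\h_\Gamma(xy)\le\h_\Gamma(x)+\h_\Gamma(y)$ and $\h_\Gamma(x^j)=|j|\,\h_\Gamma(x)$. Thus $\h_\Gamma$ is a seminorm on $\Kb^*\otimes\Q$.

Let $S$ be a finite set of places of $K$ containing the infinite ones, and let $O_S^*$ be the group of $S$-units. The next lemma is standard; compare \cite[Theorem~2.1]{OS}. Everything in it is effective.

\begin{lemma}\label{lem:round}
\textup{(i)} For $x\in\Kb^*$ there is $\gamma\in\Gamma$ with $\h(x/\gamma)\le\h_\Gamma(x)+O_\Gamma(1)$.

\textup{(ii)} The elements of $\Gamma^{\di}_\varepsilon$ of degree at most $D$ over $K$ lie in a finitely generated subgroup of $\Kb^*$.

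\textup{(iii)} If $z\in K^*$, $H\ge1$ and $\sum_{v\notin S}\omega_v\bigl|\log|z|_v\bigr|\le H$, then $\h(z/\xi)\ll_{K,S}H$ for some $\xi\in O_S^*$.
\end{lemma}

\begin{proof}
Up to a root of unity, an element of $\Gamma^{\di}$ is a product of rational powers of generators of $\Gamma$. Rounding the exponents gives (i). Part (ii) follows from (i) and Northcott's theorem. For (iii), Dirichlet's unit theorem provides $\xi$ with $\log|z/\xi|_v=O(1)$ at all places of $S$ but one. The product formula bounds the remaining term.
\end{proof}

\subsection{On multiplicative relations}

The first lemma is Masser's \cite[Theorem~$\mathbb G_m$]{Masser}, combined with Dobrowolski's lower bound for the height \cite{Dob}.

\begin{lemma}\label{lem:masser}
Let $x_1,\ldots,x_t$ be non-zero elements of a number field of degree $\Delta$, of heights at most $H$, where $H\ge1$. The lattice of their multiplicative relations is generated by vectors of norm at most $(2\Delta H)^{c(t)}$, with $c(t)$ effectively computable.
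\end{lemma}

The second is a weak form of a theorem of Amoroso and David \cite[Th\'eor\`eme~1.6]{AD}.

\begin{lemma}\label{lem:AD}
Multiplicatively independent elements $x_1,\ldots,x_t$ of a number field of degree $\Delta$ satisfy $\h(x_1)\cdots\h(x_t)\gg_t\Delta^{-2}$.
\end{lemma}

The third is Maurin's theorem \cite[Th\'eor\`eme~1.2]{Mau} for the curve $(f_1,\ldots,f_n,\gamma_1,\ldots,\gamma_r)$, where $\gamma_1,\ldots,\gamma_r$ is a maximal multiplicatively independent subset of $\Gamma$.

\begin{lemma}\label{lem:maurin}
Only finitely many $\alpha\in\Kb$ satisfy $\ff^{\kk}(\alpha)\in\Gamma^{\di}$ for two linearly independent vectors $\kk$.
\end{lemma}

\subsection{On Diophantine approximation}

We use linear forms in logarithms through \cite[Theorem~4.2.1]{EG}, applied in the field $K(\eta)$. The constant there depends only on the degree of the field, the norm of the place and the generators of the group.

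\begin{lemma}\label{lem:baker}
Let $v\in S$, $\xi\in O_S^*$ and $\eta\in\Kb^*$, with $\xi\eta\ne1$ and $[K(\eta):K]\le\Delta$. If $H\ge\max\{1,\h(\eta)\}$, then
$$
\log|\xi\eta-1|_v\ge-c\,H\log\bigl(3+\h(\xi)/H\bigr),
$$
where $c=c(K,S,\Delta)$ is effectively computable.
\end{lemma}

For Theorem~\ref{thm:curve} we also need the approximation theorem on abelian varieties \cite[\S7.3]{Serre}, which is ineffective.

\begin{lemma}\label{lem:abelian}
Let $J$ be an abelian variety over $K$, with an ample symmetric canonical height $\widehat\h$. Let $v$ be a place of $K$ and $\kappa>0$. Only finitely many $R\in J(K)$ lie within $v$-adic distance $\exp(-\kappa\widehat\h(R))$ of the origin.
\end{lemma}

\section{Proofs of the main results}

\subsection{Preliminary discussion}\label{sec:pre}

If $K'/K$ is a finite Galois extension, then $[K'(\alpha):K']$ divides $[K(\alpha):K]$. So in proving Theorem~\ref{thm:log}, the implication (a)$\Rightarrow$(c) of Theorem~\ref{thm:crit}, and the first part of Theorem~\ref{thm:kummer}, we may replace $K$ by $K'$ and enlarge $\Gamma$. We may also make a linear fractional change of variable over $K$, which changes $\h(\alpha)$ by $O(1)$.

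In those proofs we therefore assume that the zeros and poles of the $f_i$ on $\PP^1$ are $a_1,\ldots,a_m\in K$. Put
$$
\Lambda=\Bigl\{\uu\in\Z^m:\sum_iu_i=0\Bigr\},\qquad
g_{\uu}=\prod_{i=1}^m(X-a_i)^{u_i},\qquad
d(\uu)=\deg g_{\uu}=\frac12\sum_i|u_i|.
$$
Each $f_j$ is a constant times some $g_{\uu}$. We choose $S$ so that the $a_i$ are $S$-integers, and so that $U=O_S^*$ contains these constants, the differences $a_i-a_l$ $(i\neq l)$, and $\Gamma$.

Let $t_i=X-a_i$, and let $b_i(\uu)$ be the value of $g_{\uu}t_i^{-u_i}$ at $a_i$. Then $b_i:\Lambda\to U$ is a homomorphism.

Put $\lambda_{i,v}(x)=\max\{0,-\log|x-a_i|_v\}$. For given $x$ and $v\in S$, all but at most one of these numbers are $O(1)$. For $v\notin S$, all but at most one vanish. Also $\log|x-a_i|_v=\log^+|x|_v-\lambda_{i,v}(x)+O(1)$, with no error if $v\notin S$. Hence
\begin{equation}\label{eq:local}
\begin{split}
-\log|g_{\uu}(x)|_v&=\sum_iu_i\lambda_{i,v}(x)+O(d(\uu)),\\
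\bigl|\log|g_{\uu}(x)|_v\bigr|&=\sum_i|u_i|\lambda_{i,v}(x)+O(d(\uu)),
\end{split}
\end{equation}
and both error terms vanish for $v\notin S$. By \eqref{eq:height},
\begin{equation}\label{eq:global}
\h(g_{\uu}(\alpha))=d(\uu)\bigl(\h(\alpha)+O(1)\bigr).
\end{equation}
Finally, writing $\uu\ne0$ as a multiple of a primitive vector of $\Lambda$, we see that
\begin{equation}\label{eq:div}
\rdeg g_{\uu}\mid D\quad\Longleftrightarrow\quad \frac{D}{d(\uu)}\,\uu\in\Lambda .
\end{equation}

\subsection{The distribution of the conjugates}

\begin{proposition}\label{prop:key}
Let $\alpha$ have degree $D$ over $K$, let $\uu\in\Lambda$ be non-zero, and put $d=d(\uu)$. Suppose that
$$
g_{\uu}(\alpha)=\gamma\beta,\qquad \gamma\in U,\qquad [K(\beta):K]\le\Delta,
$$
and put $H=\max\{1,D\,\h(\beta)\}$. If $\rdeg g_{\uu}$ does not divide $D$, then
$$
\h(\alpha)\le C_0H\log(2dD),
$$
where $C_0$ is effectively computable in terms of $K$, $S$, $a_1,\ldots,a_m$ and $\Delta$.
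\end{proposition}

\begin{proof}
Implied constants depend only on the data just listed. Write $h=\h(\alpha)$ and assume that $h>C_0H\log(2dD)$, with $C_0$ sufficiently large. We shall prove that $(D/d)\uu\in\Lambda$.

Let $\alpha_s$ and $\beta_s$, $1\le s\le D$, be the images of $\alpha$ and $\beta$ under the $K$-embeddings of $K(\alpha)$. Thus $g_{\uu}(\alpha_s)=\gamma\beta_s$. By \eqref{eq:height},
\begin{equation}\label{eq:beta}
\sum_v\omega_v\sum_s\bigl|\log|\beta_s|_v\bigr|\le2H.
\end{equation}
Put $I^+=\{i:u_i>0\}$, $I^-=\{i:u_i<0\}$ and $I=I^+\cup I^-$.

\medskip
\textbf{Step 1}: two places at which the conjugates cluster.

By \eqref{eq:global} we have $dh/2\le\h(\gamma)\le2dh$. As $\gamma$ is an $S$-unit, there are places $v^+,v^-\in S$ with
\begin{equation}\label{eq:places}
-\log|\gamma|_{v^+}\gg dh,\qquad \log|\gamma|_{v^-}\gg dh.
\end{equation}
Fix a sign $\pm$ and let $v=v^\pm$. By \eqref{eq:local}, \eqref{eq:beta} and \eqref{eq:places}, we have $\sum_{i\in I^\pm}|u_i|\lambda_{i,v}(\alpha_s)\gg dh$ for every $s$. So there is an index $i(s)\in I^\pm$ with
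\begin{equation}\label{eq:close}
\lambda_{i(s),v}(\alpha_s)\gg h.
\end{equation}
Let $\mu_i^\pm$ be the number of $s$ with $i(s)=i$. The vector $\bmu^\pm\in\Z^m$ is supported on $I^\pm$, and its entries add up to $D$. Hence
$$
\bnu=\bmu^+-\bmu^-\in\Lambda .
$$
Our aim is to show that $\bnu=(D/d)\uu$.

\medskip
\textbf{Step 2}: norms.

Write $x\approx y$ if $-\log|x/y-1|_v\gg h$. Because $h>C_0\log(2dD)$, we may multiply or divide $O(dD)$ such relations. By \eqref{eq:close},
\begin{equation}\label{eq:g}
\gamma\beta_s\approx b_i(\uu)\,t_i(\alpha_s)^{u_i}\qquad\text{for } i=i(s).
\end{equation}
Define
$$
y_i=\prod_{s=1}^D(\alpha_s-a_i)\in K^*,\qquad
c_i^\pm=\prod_{l\ne i}(a_l-a_i)^{\mu_l^\pm}\in U.
$$
Choose $j\in I^\mp$ with $|u_j|\ge d/m$, and note that $\mu_j^\pm=0$. The rest of the proof uses only the following properties of these numbers, valid for $i\in I$:
\begin{gather}
\h(y_i/y_j)\ll Dh,\qquad \h(c_i^\pm)\ll D,\qquad c_i^+/c_i^-\in\{b_i(\bnu),-b_i(\bnu)\},\label{eq:y1}\\
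\log|y_i/y_j|_w=\sum_s\bigl(\lambda_{j,w}(\alpha_s)-\lambda_{i,w}(\alpha_s)\bigr)\qquad\text{for places } w\notin S,\label{eq:y2}\\
\frac{y_i}{y_j}\approx\frac{c_i^\pm}{c_j^\pm}\prod_{s:\,i(s)=i}t_i(\alpha_s).\label{eq:y3}
\end{gather}
The first two are immediate. The third holds because $\alpha_s-a_l\approx a_{i(s)}-a_l$ for $l\ne i(s)$.

\medskip
\textbf{Step 3}: the linear forms vanish.

For $i\in I$ put $\pi_i=\prod_{s:\,i(s)=i}\beta_s$ and
$$
\Xi_i^\pm=\left(\frac{y_i\,c_j^\pm}{y_j\,c_i^\pm}\right)^{u_i}
\left(\frac{b_i(\uu)}{\gamma}\right)^{\mu_i^\pm}\pi_i^{-1}.
$$
By \eqref{eq:g} and \eqref{eq:y3} we have $\Xi_i^\pm\approx1$.

Let $z=(y_i/y_j)^{u_i}$. Since $|u_i|\le m|u_j|$, it follows from \eqref{eq:y2} and \eqref{eq:local} that
$$
\bigl|\log|z|_w\bigr|\le m\sum_s\bigl|\log|\beta_s|_w\bigr|\qquad(w\notin S).
$$
By \eqref{eq:beta} and Lemma~\ref{lem:round}(iii), $z$ is an $S$-unit times an element of $K$ of height $O(H)$. Moreover $\h(\pi_i)\le H$, and $\pi_i$ lies in the normal closure of $K(\beta)/K$. Therefore $\Xi_i^\pm=\xi\eta$ with
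$$
\xi\in U,\qquad \h(\xi)\ll dDh,\qquad \h(\eta)\ll H,\qquad [K(\eta):K]\le\Delta!.
$$
If $\Xi_i^\pm\ne1$, then Lemma~\ref{lem:baker} gives $h/H\ll\log(2dD)+\log(h/H)$. This is impossible for large $C_0$. Hence
\begin{equation}\label{eq:one}
\Xi_i^+=\Xi_i^-=1\qquad(i\in I).
\end{equation}

\medskip
\textbf{Step 4}: positivity.

The equations \eqref{eq:one} hold in $\Kb$, so we may apply the same function $L=\log|\cdot|_{v^+}$ to both. Put $\ell=-L(\gamma)\gg dh$. Let $B_i$ be the linear form on $\Lambda\otimes\Q$ which extends $L\circ b_i$. Using \eqref{eq:beta}, we obtain for each sign
$$
L(y_i)=\tau^\pm+L(c_i^\pm)-\frac{\mu_i^\pm}{u_i}\bigl(\ell+B_i(\uu)\bigr)+O\Bigl(\frac H{|u_i|}\Bigr)\qquad(i\in I),
$$
where $\tau^\pm$ does not depend on $i$. Subtracting and using \eqref{eq:y1}, we get
$$
\frac{\nu_i}{u_i}\bigl(\ell+B_i(\uu)\bigr)=\tau^+-\tau^-+B_i(\bnu)+O\Bigl(\frac H{|u_i|}\Bigr).
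$$
Put $\rr=\bnu-(D/d)\uu$ and subtract $(D/d)(\ell+B_i(\uu))$ from both sides. This gives
\begin{equation}\label{eq:r}
\frac{r_i}{u_i}\bigl(\ell+B_i(\uu)\bigr)=\tau+B_i(\rr)+O\Bigl(\frac H{|u_i|}\Bigr)\qquad(i\in I),
\end{equation}
with $\tau$ independent of $i$.

The vector $\rr$ is supported on $I$, and $\sum_{i\in I^+}r_i=\sum_{i\in I^-}r_i=0$. So $\tau$ disappears when we multiply \eqref{eq:r} by $\sgn(u_i)r_i$ and sum over $I$. We have $\ell+B_i(\uu)\ge\ell/2$, because $B_i(\uu)=O(d)$. With $\Sigma=\sum_{i\in I}r_i^2/|u_i|$ we find
$$
dh\,\Sigma\ll\sum_{i\in I}r_i^2+H\sum_{i\in I}\frac{|r_i|}{|u_i|}\le d\,\Sigma+dH\,\Sigma .
$$
In the last step we used $|u_i|\le d$, and $|r_i|\le dr_i^2$, which holds since $dr_i\in\Z$. As $h/H$ is large, $\Sigma=0$. Thus $(D/d)\uu=\bnu\in\Lambda$, and \eqref{eq:div} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}\label{sec:log}

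We may assume that $h=\h(\alpha)\ge1$ and that $\rdeg\ff^{\kk}\nmid D$. Let $\uu\in\Lambda$ be the divisor of $\ff^{\kk}$. The lattice
$$
\Lambda_\alpha=\{\ww\in\Lambda:g_{\ww}(\alpha)\in U\}
$$
contains a non-zero multiple of $\uu$. Apply Lemma~\ref{lem:masser} to generators of $U$ together with the numbers $g_{\ww}(\alpha)$, where $\ww$ runs through a fixed basis of $\Lambda$. It shows that $\Lambda_\alpha$ is generated by vectors of norm $(2Dh)^{O(1)}$.

We claim that some non-zero $\ww\in\Lambda_\alpha$ of norm $(2Dh)^{O(1)}$ has $\rdeg g_{\ww}\nmid D$. If $\Lambda_\alpha$ has rank one, a generator will do, since it is proportional to $\uu$. Otherwise take two linearly independent generators $\ww_1,\ww_2$ of that size. The vectors $\ww_1+j\ww_2$, $0\le j\le(2D+1)^m$, are pairwise non-proportional. By \eqref{eq:div}, if $\rdeg g_{\ww}\mid D$ then $\ww$ is proportional to a non-zero integer vector of norm at most $D$. So one of these vectors has the required property.

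Proposition~\ref{prop:key}, applied to $\ww$ with $\beta=1$, now gives $h\ll\log(2Dh)$. Hence $h\ll\log(2D)$. \qed

\subsection{Proof of Theorem~\ref{thm:fibre}}

Consider the group of functions in $K(X)^*$ having a positive power in $K^*\langle f_1,\ldots,f_n\rangle$. Modulo $K^*$ it is free of rank $n$; let $F_1,\ldots,F_n$ represent a basis. We may normalise $g$ to be a monomial in the $F_i$. Then the constant $a$ in $\ff^{\kk}=a\,g^e$ lies in a fixed finitely generated group.

By Lemma~\ref{lem:round}(ii), the number $g(\alpha)^e=\ff^{\kk}(\alpha)/a$ lies in a fixed finitely generated group $\Gamma_1\subseteq\Kb^*$. So $g(\alpha)\in\Gamma_1^{\di}$. By the same lemma, $g(\alpha)$ lies in a fixed finitely generated subgroup $\Gamma_2$ of a fixed number field $K_2\supseteq K$. Apply Theorem~\ref{thm:log} to $K_2$, $\Gamma_2$ and $F_1,\ldots,F_n$. If $\h(\alpha)$ exceeds an effective bound, we obtain
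$$
\deg g\le[K_2(\alpha):K_2]\le[K(\alpha):K(g(\alpha))]\le\deg g,
$$
and equality holds throughout. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

(c)$\Rightarrow$(b). Since $\h_\Gamma\le\varepsilon$ on $\Gamma^{\di}_\varepsilon$, the points in (b) have height at most $\max\{1,\varepsilon\}/c$. Northcott's theorem applies.

\smallskip
(b)$\Rightarrow$(a). Suppose that $\ff^{\kk}=a\,g^e$ as in \eqref{eq:red} and $D=q\deg g$ with $q\in\Z$. Take a prime $p$ unramified in $K$ and put $\delta=p^{1/q}$, so that $[K(\delta):K]=q$. For $j\ge1$ choose $\alpha_j$ with $g(\alpha_j)=p^j\delta$. Then $[K(\alpha_j):K]\le D$ and $\h(\alpha_j)\to\infty$. Also $\ff^{\kk}(\alpha_j)\in\Gamma^{\di}$ for $\Gamma=\langle a,p\rangle$. By Theorem~\ref{thm:fibre}, $\alpha_j$ has degree exactly $D$ for all large $j$. So (b) fails.

\smallskip
(a)$\Rightarrow$(c). Condition (a) passes to the divisors of $D$, so we may work in the setting of Section~\ref{sec:pre} with $\Gamma=U$. Implied constants may now depend on $D$. Let $Q$ be a large integer and $c=Q^{-n-1}$. Suppose that $h=\h(\alpha)\ge1/c$ and $\h_U(\ff^{\kk}(\alpha))<c\|\kk\|h$.

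By Dirichlet's approximation theorem there are an integer $1\le q\le Q^n$ and $\kk'\in\Z^n$ with
$$
\left\|\frac{q\,\kk}{\|\kk\|}-\kk'\right\|\le\frac1Q .
$$
Then $0<\|\kk'\|\le Q^n$. As $\h_U$ is a seminorm,
$$
\h_U\bigl(\ff^{\kk'}(\alpha)\bigr)\le qch+\frac1Q\sum_{i=1}^n\h(f_i(\alpha))\ll\frac hQ .
$$
Let $\uu$ be the divisor of $\ff^{\kk'}$, so that $d(\uu)\ll Q^n$. Since $h\ge Q$, Lemma~\ref{lem:round}(i) gives $g_{\uu}(\alpha)=\gamma\beta$ with $\gamma\in U$, $\beta\in K(\alpha)$ and $\max\{1,D\,\h(\beta)\}\ll h/Q$. By (a), Proposition~\ref{prop:key} applies with $\Delta=D$. It yields $h\ll h(\log Q)/Q$, which is false once $Q$ exceeds an effective bound. \qed

\subsection{Proof of Theorem~\ref{thm:curve}}

By Hilbert's Theorem~90, the exponent $e$ in \eqref{eq:red} does not change when $K$ is extended. As before, we may assume that the zeros and poles $a_1,\ldots,a_m$ of the $f_i$ lie in $\cX(K)$.

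Now let $\Lambda\subseteq\Z^m$ be the lattice of principal divisors supported on these points. Choose a homomorphism $\uu\mapsto g_{\uu}\in K(\cX)^*$ such that $g_{\uu}$ has divisor $\uu$. Let $t_i\in K(\cX)$ be a local parameter at $a_i$, define $b_i(\uu)$ as before, and let $\lambda_{i,v}\ge0$ be a Weil function for $a_i$. For $S$ large, $b_i$ takes values in $U$ and \eqref{eq:local} holds. Also \eqref{eq:global} holds with $o(\h(\alpha))$ in place of $O(1)$, uniformly in $\uu$; see \cite[Chapters~4 and~10]{Lang}. The equivalence \eqref{eq:div} is unchanged.

It suffices to prove Proposition~\ref{prop:key} in this setting for fixed $D$, allowing $S$ and $C_0$ to depend on $D$. Indeed, Section~\ref{sec:log} then gives Theorem~\ref{thm:log} in bounded degree, and the two proofs after it apply as they stand.

Step~1 goes through, except for the assertion that $\bnu\in\Lambda$. So does \eqref{eq:g}. We must therefore prove that $\bnu\in\Lambda$, and find $y_i\in K^*$ and $c_i^\pm\in U$ satisfying \eqref{eq:y1}--\eqref{eq:y3}. Steps~3 and~4 then need no change.

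Put $E=\sum_s(\alpha_s)$ and $E^\pm=\sum_i\mu_i^\pm(a_i)$. The class $R^\pm$ of $E-E^\pm$ is a $K$-rational point of the Jacobian of $\cX$, and $\widehat\h(R^\pm)\ll h$. By \eqref{eq:close}, its $v^\pm$-adic distance from the origin is at most $\exp(-\kappa h)$ for a fixed $\kappa>0$. By Lemma~\ref{lem:abelian}, $R^\pm$ lies in a fixed finite set. Hence $R^\pm=0$ when $h$ is large. So $E$, $E^+$ and $E^-$ are linearly equivalent, and $\bnu\in\Lambda$.

Let $W\subseteq\cX^D$ be the closed set of points $\mathbf x=(x_1,\ldots,x_D)$ with $\sum_s(x_s)\sim E^-$. Let $\varphi_{\mathbf x}$ be a function with divisor $\sum_s(x_s)-E^-$. The map $\mathbf x\mapsto[\varphi_{\mathbf x}]$ is a morphism from $W$ to the projective space $|E^-|$. Near a given $\mathbf x^0\in W$ we can thus let $\varphi_{\mathbf x}$ depend regularly on $\mathbf x$. In the local ring of $\cX\times W$ at $(a_i,\mathbf x^0)$ we then have
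\begin{equation}\label{eq:family}
t_i(x)^{\mu_i^-}\varphi_{\mathbf x}(x)=\psi_i(x,\mathbf x)\prod_{s:\,x_s^0=a_i}\bigl(t_i(x)-t_i(x_s)\bigr)
\end{equation}
with a unit $\psi_i$. This is because the left side and the product are both local equations of the relative divisor $\sum_s\{x=x_s\}$.

Take $\varphi\in K(\cX)$ with divisor $E-E^-$, and put
$$
y_i=\bigl(t_i^{\mu_i^-}\varphi\bigr)(a_i),\qquad
c_i^+=(-1)^{\mu_i^+}b_i(\bnu),\qquad c_i^-=(-1)^{\mu_i^-}.
$$
Each $y_i$ is a linear form in $\varphi$. Setting $x=a_i$ in \eqref{eq:family}, we see that the corresponding hyperplane pulls back to the divisor $\sum_s\{x_s=a_i\}$ on every component of $W$ through $(\alpha_1,\ldots,\alpha_D)$. Functoriality of Weil functions now gives $\h(y_i/y_j)\ll h$, and hence \eqref{eq:y1}. It also gives \eqref{eq:y2} outside a finite set of places depending only on $E^-$. There are only finitely many effective divisors of degree $D$ supported on the $a_i$, so we may include all these places in $S$ from the start.

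Finally, take $\mathbf x^0=(a_{i(1)},\ldots,a_{i(D)})$, for which there are finitely many possibilities. We can normalise $\varphi_{\mathbf x^0}$ to be $g_{\bnu}$ for the sign $+$, and $1$ for the sign $-$. Then $\psi_i(a_i,\mathbf x^0)$ equals $b_i(\bnu)$ and $1$, respectively. By \eqref{eq:close},
$$
\psi_i\bigl(a_i,(\alpha_1,\ldots,\alpha_D)\bigr)\approx\psi_i(a_i,\mathbf x^0).
$$
Dividing \eqref{eq:family} at $x=a_i$ by its analogue at $x=a_j$, we obtain \eqref{eq:y3}. \qed

\subsection{Proof of Theorem~\ref{thm:kummer}}

We begin with the converse. If $\ff^{\kk}$ is of abelian type, then for some $e$, and after a finite extension of $K$, the equation $\ff^{\kk}(X)=T^e$ has abelian Galois group over $K(T)$. All but finitely many specialisations $T\in\Gamma$ then have their roots in $K^{\ab}$.

For the first part we use the setting of Section~\ref{sec:pre}. Write the divisor of $\ff^{\kk}$ as $e\uu$, with $e\ge1$ and $\uu\in\Lambda$ primitive. Since $\kk$ is primitive, $e$ is the order of $\uu$ modulo the lattice spanned by the divisors of the $f_i$. So $e$ divides a fixed integer $e_0$. After adjoining to $K$ the $e_0$-th roots of the elements of $U$, we may assume that
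$$
g_{\uu}(\alpha)=\gamma\in U,\qquad \alpha\in K^{\ab}(U^{\di}).
$$
Put $D=[K(\alpha):K]$ and $d=d(\uu)$, so that $D\le d=\rdeg g_{\uu}$. Below we apply Theorem~\ref{thm:log} and Lemma~\ref{lem:maurin} to the functions $g_{\ww}$, with $\ww$ in a basis of $\Lambda$.

By Kummer theory, $\cA=\Gal(K^{\ab}(U^{\di})/K^{\ab})$ is a topologically finitely generated abelian group, on which $\Gal(\Kb/K)$ acts through the cyclotomic character. Let $M$ be the normal closure of $K(\alpha)/K$, let $G=\Gal(M/K)$, and let $A$ be the image of $\cA$ in $G$. Then $G/A$ is abelian, and every subgroup of $A$ is normal in $G$. In particular $G$ is supersolvable.

The group $G$ acts faithfully and transitively on the $D$ conjugates of $\alpha$. So a normal subgroup with a fixed point is trivial. It follows that $A$ and the centre of $G$ both act freely. In particular $|A|\le D$.

In Steps 1--3 we show that $D$ is bounded, so we assume there that $D$ is large.

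\medskip
\textbf{Step 1}: $M/K$ is unramified outside $S$.

Let $v\notin S$, and denote reduction at $v$ by a bar. The function $\bar g_{\uu}$ still has degree $d$. The differential
$$
\frac{\mathrm d\bar g_{\uu}}{\bar g_{\uu}}=\sum_i\frac{u_i\,\mathrm dX}{X-\bar a_i}
$$
is non-zero, because $\uu$ is primitive. It has at most $m$ poles, all simple, and hence at most $m-2$ zeros on $\PP^1$. A root of $\bar g_{\uu}=\bar\gamma$ of multiplicity $j$ is a zero of order at least $j-1$. So at most $2m$ conjugates of $\alpha$ reduce to multiple roots.

An element $\tau$ of the inertia group therefore moves at most $2m$ conjugates. For any $\sigma\in G$, the commutator $[\sigma,\tau]\in A$ moves at most $4m<D$ conjugates, so it is trivial. Thus $\tau$ is central and has a fixed point, whence $\tau=1$.

\medskip
\textbf{Step 2}: bounds for $|G|$ and $\h(\alpha)$.

By class field theory, the maximal abelian extension of $K$ unramified outside $S$ has a topologically finitely generated Galois group. Moreover, only finitely many primes divide the degrees of its finite subextensions. If a prime $p$ divides $|A|$, then the action on $A$ shows that $M$ contains the $p$-th roots of unity. By Step~1 this leaves finitely many $p$. So the prime factors of $|G|$ are bounded, and $G$ has generators $\sigma_1,\ldots,\sigma_\rho$ with $\rho$ fixed.

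The stabiliser of $\alpha$ meets the centre trivially. Hence an element $\tau$ of it is determined by the commutators $[\sigma_i,\tau]\in A$. It follows that
\begin{equation}\label{eq:G}
|G|\le D^{\rho+1}.
\end{equation}

Maximal subgroups of a supersolvable group have prime index. So $K(\alpha)$ contains an extension of $K$ of bounded prime degree, unramified outside $S$. By Hermite's theorem, all such extensions lie in one number field $K_1$. Then $[K_1(\alpha):K_1]<D\le d$, and Theorem~\ref{thm:log} over $K_1$ gives
\begin{equation}\label{eq:small}
\h(\alpha)\ll\log D.
\end{equation}

\medskip
\textbf{Step 3}: a second relation.

Let $Q=\lfloor(D-1)^{1/m}\rfloor$, so that $Q>m$. By Dirichlet's approximation theorem there are an integer $1\le q\le Q^m<d$ and $\ww\in\Z^m$ with $\|q\uu/d-\ww\|\le1/Q$. Then $\ww\in\Lambda$, and $w_i=0$ whenever $u_i=0$. If $\ww=j\uu$ with $j\in\Z$, then $\|\uu\|\ge2d/m$ gives $|q-jd|<1$, which is impossible. So $\uu$ and $\ww$ are linearly independent.

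Put $\theta=g_{\ww}(\alpha)$. By \eqref{eq:local}, $\theta$ is a unit at all places not above $S$. From $\theta^d=\gamma^qg_{d\ww-q\uu}(\alpha)$, \eqref{eq:global} and \eqref{eq:small} we obtain $\h(\sigma\theta/\theta)\ll(\log D)/Q$. Hence
$$
\h(\sigma\theta/\theta)\le D^{-1/(2m)}\qquad(\sigma\in G).
$$

We now follow an idea of Amoroso and Masser \cite{AM}. By Lemma~\ref{lem:AD} and \eqref{eq:G}, no $4m(\rho+2)$ of the numbers $\sigma\theta/\theta$ are multiplicatively independent. So the conjugates of $\theta$ span a subspace of $M^*\otimes\Q$ of bounded dimension. Finite subgroups of $\mathrm{GL}_t(\Q)$ have order bounded in terms of $t$. Thus the kernel $G_0$ of the action of $G$ on this subspace has bounded index.

By Hermite's theorem, the fixed field of $G_0$ lies in a fixed number field $K_2$. The norm of $\theta$ from $M$ to that fixed field is $\theta^{|G_0|}$ times a root of unity. Therefore $g_{\ww}(\alpha)$ and $g_{\uu}(\alpha)$ both lie in the division group of the $S$-units of $K_2$. By Lemma~\ref{lem:maurin}, this happens for only finitely many $\alpha$. So $D$ is bounded.

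\medskip
\textbf{Step 4}: bounded degree.

By Theorem~\ref{thm:log} and Northcott's theorem, we may now discard finitely many $\alpha$ and assume that $d=D$. This leaves finitely many $\uu$. Suppose that $g=g_{\uu}$ occurs for infinitely many $\alpha$, and hence for infinitely many $\gamma$. It is enough to show that $g$ is of abelian type. Indeed, the equation $a\,g^e=t$ splits over $\Omega$ into equations $g=a't^{1/e}$, and a $\Kb$-automorphism of $\Omega$ carries each of them to $g=t$.

The group $\cA$ has only finitely many open subgroups of index at most $d$. So all the fields $M$ lie in $K^{\ab}K_3$ for one number field $K_3$. In particular, the splitting field of $g(X)=\gamma$ over $K_3$ is abelian.

We finish with a standard use of Siegel's theorem; compare \cite{Debes,SS}. Let $N$ be the Galois group of $g(X)=t$ over $\Omega$. Choose $l$ such that $N$ is already its Galois group over $\Kb(T)$, where $T=t^{1/l}$. Let $Y\to\PP^1$ be the corresponding Galois cover of the $T$-line. Enlarge $K_3$ so that $Y$ and the action of $N$ are defined over it, and so that it contains the $l$-th roots of the elements of $U$.

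The function field of $Y$ is linearly disjoint from $\Omega$ over $\Kb(T)$. So for every proper subgroup $N'$ of $N$, the cover $Y/N'\to\PP^1$ has a branch point other than $0$ and $\infty$. By the Riemann--Hurwitz formula, $Y/N'$ has positive genus or at least three points above $\{0,\infty\}$. By Siegel's theorem, it has only finitely many $K_3$-points at which $T$ is an $S$-unit. Hence, for all but finitely many $\gamma\in U$, the equation $g(X)=\gamma$ has Galois group $N$ over $K_3$. Therefore $N$ is abelian. \qed

\end{document}
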